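# Matrix zeros, division, and the sharp Schwarz lemma for free holomorphic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu proved a Schwarz lemma for factorizations $F=\Theta G$ on the noncommutative ball when $\Theta$ has the radial infimum property. We replace this hypothesis by a weaker one, which is necessary and sufficient when $\Theta$ has finitely many columns. For such $\Theta$ we also remove the assumption that a factorization exists: it suffices that $F$ vanish on the finite-dimensional zeros of $\Theta$. Consequently, the infinite-dimensional points used in the analytic Bergman Nullstellensatz and in the noncommutative Blaschke–singular–outer factorization are unnecessary. We also show that Frostman's theorem fails for free inner functions, and we answer a question of Popescu.

## 1. Introduction

Fix $n\in\{1,2,\dots,\infty\}$. Hilbert spaces are separable. For an operator tuple $X=(X_j)_{j\le n}$ put $\|X\|=\|\sum X_jX_j^*\|^{1/2}$. Let $\mathrm{Hol}_\rho(\mathcal E,\mathcal G)$ be the set of formal series $F=\sum_\alpha F_\alpha Z_\alpha$, indexed by words in $n$ letters, with $F_\alpha\in B(\mathcal E,\mathcal G)$ and
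$$\limsup_k\Big\|\sum_{|\alpha|=k}F_\alpha^*F_\alpha\Big\|^{1/2k}\le 1/\rho .$$
These are the free holomorphic functions $F(X)=\sum_k\sum_{|\alpha|=k}X_\alpha\otimes F_\alpha$ on the ball $\|X\|<\rho$. Put $\|F\|_\infty=\sup_{\|X\|<1}\|F(X)\|$.

The Fock space $H^2(\mathcal E)$ consists of the series with square-summable coefficients in $\mathcal E$, and $S_j$ is left multiplication by $Z_j$. A bounded $F$ is *inner* if left multiplication by $F$ is an isometry of Fock spaces, and *outer* if it has dense range.

A *matrix zero* of $\Theta\in\mathrm{Hol}_\rho(\mathcal Y,\mathcal G)$ is a pair $(X,y)$, where $X$ acts on a finite-dimensional space $\mathcal H$, $\|X\|<\rho$, $y\in\mathcal H\otimes\mathcal G$ and $\Theta(X)^*y=0$. If $\mathcal H$ may be infinite-dimensional we speak of an *operator zero*. A function $F$ *vanishes* at $(X,y)$ if $F(X)^*y=0$.

### Known results

A function $\Theta$ with $\|\Theta\|_\infty=1$ has the *radial infimum property* if
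$$\inf_{\|x\|=1}\|\Theta(rS)x\|\to1\qquad(r\to1).$$
Popescu [10, Theorem 4.1] proved that in this case $F=\Theta G$ with $G$ holomorphic and $\|F\|_\infty\le1$ imply
$$\|G\|_\infty\le1,\qquad F(X)F(X)^*\le\Theta(X)\Theta(X)^*.$$
The Harnack, Pick, Julia and Lindelöf inequalities of [10] are derived from this theorem.

The strongest results we know that relate zeros to division are the following.

* For polynomials, Bergman's Nullstellensatz [4] says that matrix zeros (of all norms) decide membership in a finitely generated one-sided ideal.
* Jury, Martin and Shamovich [5] proved a Blaschke–singular–outer factorization. They call a scalar inner $\theta$ *Blaschke* if $\theta H^2$ is the set of all $h\in H^2$ vanishing on the operator zeros of $\theta$, and *singular* if it has no operator zero with $y\ne0$. For rational functions in $H^2$ they showed that being outer is decided at matrix points [6].
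* Augat, Martin and Shamovich [2, Theorem 4.5] proved a Bergman Nullstellensatz for finitely generated right ideals of $\mathrm{Hol}_\rho(\mathbb C,\mathbb C)$, $n<\infty$. It uses operator zeros.
* Kumar and Sampat [7] recently characterized Blaschke and singular functions through unitary realizations and obtained a Blaschke condition. Their characterization also uses the infinite-dimensional level.

### New results

For $\Theta\in\mathrm{Hol}_1(\mathcal Y,\mathcal G)$ and $e\in\mathcal Y$ put
$$\sigma_r(e)=\inf\{\|\Theta(rS)x\|:\ x\in H^2(\mathcal Y),\ x(0)=e\}.$$
This is Popescu's infimum with the constraint $\|x\|=1$ replaced by $x(0)=e$.

**Theorem A (sharp Schwarz lemma).** *Let $\Theta\in\mathrm{Hol}_1(\mathcal Y,\mathcal G)$ with $\|\Theta\|_\infty\le1$. Consider the following conditions.*

*(a) $\lim_{r\to1}\sigma_r(e)=\|e\|$ for every $e\in\mathcal Y$.*

*(b) $\|G\|_\infty=\|\Theta G\|_\infty$ for every $\mathcal E$ and every $G\in\mathrm{Hol}_1(\mathcal E,\mathcal Y)$, bounded or not.*

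*(c) $\Theta$ is inner, and every $F\in\mathrm{Hol}_1(\mathcal E,\mathcal G)$ with $\|F\|_\infty\le1$ that vanishes on the matrix zeros of $\Theta$ satisfies $F(X)F(X)^*\le\Theta(X)\Theta(X)^*$ for all operator tuples with $\|X\|<1$.*

*Then (a) implies (b). If $\dim\mathcal Y<\infty$, all three conditions are equivalent.*

Since $\|x\|\ge\|x(0)\|$, the radial infimum property implies (a). So Theorem A contains Popescu's inequalities for arbitrary coefficient spaces. For $\Theta=b(Z_1)$, Szegő's theorem gives $\sigma_r(1)=\exp\int\log|b(re^{it})|\,dt/2\pi$. Hence infinite Blaschke products satisfy (a), although they lack the radial infimum property. Theorems 4.6, 4.9 and 5.1 of [10] use that property only through (b), so they hold under (a) as well.

The main step is the next theorem, which assumes no boundedness.

**Theorem B (matrix zeros decide division).** *Let $0<\rho\le\infty$, $\dim\mathcal Y<\infty$, $\Theta\in\mathrm{Hol}_\rho(\mathcal Y,\mathcal G)$ and $F\in\mathrm{Hol}_\rho(\mathcal E,\mathcal G)$. Then $F=\Theta G$ for some $G\in\mathrm{Hol}_\rho(\mathcal E,\mathcal Y)$ if and only if $F$ vanishes on the matrix zeros of $\Theta$.*

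For $\mathcal E=\mathcal G=\mathbb C$ this is the Nullstellensatz of [2] with the infinite level removed. The hypothesis $\dim\mathcal Y<\infty$ cannot be dropped (Section 7.1).

**Corollary C.**

1. *If $\Theta\in\mathrm{Hol}_1(\mathbb C^q,\mathbb C^q)$ is invertible at every matrix point of the ball, then $\Theta^{-1}\in\mathrm{Hol}_1$. In particular, a scalar inner function is singular if and only if it is invertible at all matrix points.*
2. *A scalar inner $\theta$ is Blaschke if and only if it satisfies (a). This holds if and only if $\theta H^2$ is the set of $h\in H^2$ vanishing on the matrix zeros of $\theta$.*
3. *For $n<\infty$, $r<1$ and $\delta>0$ there is $C(n,r,\delta)$ with the following property. If $f$ is scalar, $\|f\|_\infty\le1$, $|f(0)|\ge\delta$, and $f$ is invertible at all matrix points, then $\|f(X)^{-1}\|\le C(n,r,\delta)$ whenever $\|X\|\le r$.*

In one variable, Frostman's theorem [3] says that almost every Möbius transform of an inner function is a Blaschke product. In the free setting, the Möbius transforms of a homogeneous inner polynomial are Blaschke [5, Theorem 6.5]. In general, however, they can all fail to be Blaschke.

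**Theorem D.** *Let $n\ge2$.*

1. *For each $\varepsilon>0$ there is a scalar inner $\theta$ such that $(1-\bar w\theta)^{-1}(\theta-w)$ is not Blaschke for any $|w|<1$, and $\theta(X)$ has spectral radius at most $\varepsilon$ for all $\|X\|<1$.*
2. *There is a scalar function with the radial infimum property that is not in the noncommutative disc algebra.*

Part 2 answers the question posed after Theorem 3.5 of [10].

To prove Theorem B, we truncate an operator zero at $S$ to get an approximate matrix zero. We then correct it to an exact one by a fixed point argument. The essential estimate is a lower bound for the derivative that does not depend on the matrix size (Lemma 3).

## 2. Preliminaries

Greek subscripts denote coefficients, and $F_r=\sum r^{|\alpha|}F_\alpha Z_\alpha$ denotes a dilation. We write $\|\cdot\|_2$ for Fock and Hilbert–Schmidt norms. The row $(X_\alpha)_{|\alpha|=k}$ has norm at most $\|X\|^k$, so
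$$\Big\|\sum_{|\alpha|=k}X_\alpha\otimes F_\alpha\Big\|\le\|X\|^k\Big\|\sum_{|\alpha|=k}F_\alpha^*F_\alpha\Big\|^{1/2}.\tag{1}$$

We use the following standard facts [8, 9].

* $F$ is bounded exactly when left multiplication $M_F$ is bounded between Fock spaces, and then $\|M_F\|=\|F\|_\infty$. Also $F(rS)=M_{F_r}$.
* The operators $M_F$ are exactly the bounded operators commuting with the right multiplications by the $Z_j$.
* Every bounded $\Theta$ factors as $\Theta=BO$, with $B$ inner and $O$ outer. The number of columns of $B$ depends only on the closure of the range of $M_\Theta$.

Weak operator compactness shows that a sequence of contractive functions has a subsequence whose coefficients converge weakly to those of a contractive function.

The next lemma is known, and the idea of factoring dilations is also taken from [5, 2].

**Lemma 1.** *Let $O$ be a bounded outer function with $q<\infty$ columns. Then $O$ has $k\le q$ rows, and for each $s<1$ there is $H\in\mathrm{Hol}_s$ with $OH=I_k$. If $k=q$, then $O(0)$ is invertible and the formal inverse $O^{-1}$ belongs to $\mathrm{Hol}_1$.*

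*Proof.* The operator $O(0)$ has dense range, so $k\le q$. Choose a polynomial $P$ with $\|OP-I\|_2<(1-s^2)^{1/2}$. By (1) and Cauchy–Schwarz, $\|(OP-I)_s\|_\infty<1$. Define $H$ by $H_s=P_s((OP)_s)^{-1}$. If $k=q$, then $O(0)$ is invertible and $H=O^{-1}$ for every $s$. ∎

## 3. A dilation that is bounded below

**Lemma 2.** *Let $\Theta\in\mathrm{Hol}_R(\mathbb C^q,\mathcal G)$ with $R>1$. Suppose that in the inner–outer factorization $\Theta=BO$ the factor $O$ is $q\times q$. Then $M_{\Theta_t}$ is bounded below for some $t\in(1,R)$.*

*Proof.* We may assume $R<\infty$. For $1<t<R$ let $D$ be the self-adjoint contraction $f\mapsto f_{1/t}$ of Fock space. From $DM_{\Theta_t}=M_\Theta D$ and $DM_B=M_{B_{1/t}}D$ we get
$$M_OD=M_B^*M_\Theta D=DM_{B_{1/t}}^*M_{\Theta_t}.$$
Comparing coefficients gives $O_tx=M_{B_{1/t}}^*M_{\Theta_t}x$. Hence $O\in\mathrm{Hol}_R$ and $\|O_tx\|_2\le\|\Theta_tx\|_2$. It therefore suffices to show that the $t\in(0,\sqrt R)$ for which $M_{O_t}$ is not bounded below form a discrete set.

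Fix such a $t$. Take a sequence of unit vectors $x=(x^1,\dots,x^q)\in H^2(\mathbb C^q)$ along which $O_tx\to0$. After passing to a subsequence, the matrices
$$m_\gamma=\lim\big(\langle S_\gamma^*x^a,x^b\rangle\big)_{a,b\le q}$$
exist for all words $\gamma$. They satisfy $\operatorname{tr}m_\emptyset=1$ and $\sum_{|\gamma|=k}\|m_\gamma\|_2^2\le1$ for each $k$.

The operator $S_\gamma^*S_\alpha$ equals $S_\beta^*$ if $\gamma=\alpha\beta$, equals $S_\beta$ if $\alpha=\gamma\beta$, and is zero otherwise. The series for $O(tS)$ converges in norm. Taking limits in $\langle S_\gamma^*(O_tx)^a,x^b\rangle$ therefore gives
$$\sum_{\alpha\beta=\gamma}t^{|\alpha|}O_\alpha m_\beta+\sum_{\beta\ne\emptyset}t^{|\gamma\beta|}O_{\gamma\beta}m_\beta^*=0.\tag{2}$$

Put $\kappa=R^{-1/2}$. Let $\mathcal X$ be the Hilbert space of $q\times q$ matrix series with $\sum\kappa^{2|\gamma|}\|f_\gamma\|_2^2<\infty$. Then $0\ne m\in\mathcal X$. For complex $z$ define
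$$(Jf)_\gamma=f_\gamma^*,\qquad(\Gamma(z)f)_\gamma=\sum_{\beta\neq\emptyset}z^{|\gamma\beta|}O_{\gamma\beta}f_\beta .$$
The squared Hilbert–Schmidt norm of $\Gamma(z)$ on $\mathcal X$ is at most
$$q\sum_\omega|\omega|\,(|z|/\kappa)^{2|\omega|}\|O_\omega\|_2^2 .$$
So $\Gamma$ is a holomorphic family of compact operators on $|z|<\sqrt R$.

By Lemma 1 and (1), left multiplication by $(O^{-1})_z$ is a holomorphic family of bounded operators on $\mathcal X$ for $|z|<1/\kappa=\sqrt R$. Put $T(z)=(O^{-1})_z\Gamma(z)$. Equation (2) says $m=-T(t)Jm$, and hence $m=T(t)JT(t)Jm$.

The family $z\mapsto T(z)JT(\bar z)J$ consists of compact complex-linear operators. It is holomorphic on $|z|<\sqrt R$ and vanishes at $0$. By the analytic Fredholm theorem, it has eigenvalue $1$ only for $z$ in a discrete set. ∎

## 4. Producing matrix zeros

Throughout this section,
$$\Theta\in\mathrm{Hol}_R(\mathbb C^q,\mathcal G),\qquad R>1,\qquad\|M_\Theta f\|\ge b\|f\|\ \text{ for some }b>0 .\tag{3}$$
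Put $K=\ker M_\Theta^*$.

Let $X$ act on $\mathcal H$ with $\|X\|\le1$, and let $v\in\mathcal H\otimes\mathbb C^q$. Define
$$a_\gamma=\sum_\beta(X_\beta\otimes\Theta_{\gamma\beta})v,\qquad a^j=\sum_\alpha a_{\alpha j}Z_\alpha,\qquad a=(a^j)_{j\le n}.$$
For a bounded operator $T$ from $H^2(\mathcal G)$ to a Hilbert space, write $Ta=((I\otimes T)a^j)_j$, with the $\ell^2$ norm.

Regard $\Theta^\omega=\sum_\alpha\Theta_{\alpha\omega}Z_\alpha$ as an operator $\mathbb C^q\to H^2(\mathcal G)$. Then $a^j=\sum_\beta(X_\beta\otimes\Theta^{j\beta})v$. So (1) and Minkowski's inequality give
$$\|Ta\|\le\nu(T)\|v\|,\qquad\nu(T):=\sum_{k\ge1}\Big(\sum_{|\omega|=k}\|T\Theta^\omega\|_2^2\Big)^{1/2}.\tag{4}$$
The sums $\sum_{|\omega|=k}\|\Theta^\omega\|_2^2=\sum_{|\gamma|\ge k}\|\Theta_\gamma\|_2^2$ decay geometrically, so $\nu(I)<\infty$. By dominated convergence, $\nu(T_i)\to0$ whenever $T_i\to0$ strongly. Note that $\nu$ does not depend on $X$.

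**Lemma 3.** *There is $c>0$, independent of $\mathcal H$, $X$ and $v$, such that*
$$\|\Theta(X)v\|+\|P_Ka\|\ge4c\|v\|.$$

*Proof.* For a square-summable family $u=(u^j)$ in $\mathcal H\otimes H^2(\mathbb C^q)$ or $\mathcal H\otimes H^2(\mathcal G)$, put
$$\partial u=\sum_j(u^jZ_j-X_ju^j).$$
Then $\|\partial u\|\le2\|u\|$, and $\partial$ commutes with $M_\Theta$.

We have $a_\emptyset=\Theta(X)v$ and $a_\gamma=\Theta_\gamma v+\sum_jX_ja_{\gamma j}$. Thus $\sum a_\gamma Z_\gamma$ equals both $\Theta(X)v+\sum_j a^jZ_j$ and $M_\Theta v+\sum_jX_ja^j$, where vectors are regarded as constant series. Therefore
$$M_\Theta v=\Theta(X)v+\partial a .$$
Write $a=M_\Theta u+P_Ka$, so that $\|u\|\le\nu(I)\|v\|/b$. Then $M_\Theta(v-\partial u)=\Theta(X)v+\partial P_Ka$, and so
$$\|v-\partial u\|\le\frac2b\big(\|\Theta(X)v\|+\|P_Ka\|\big).\tag{5}$$

Define $\Lambda_mf=\sum_{|\alpha|\le m}X_\alpha f_\alpha$ on $\mathcal H\otimes H^2(\mathbb C^q)$. Then $\|\Lambda_m\|\le\sqrt{m+1}$ and $\Lambda_mv=v$. The sum $\Lambda_m\partial u$ telescopes:
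$$\Lambda_m\partial u=-\sum_{|\alpha|=m}\sum_jX_{\alpha j}u^j_\alpha .$$
Hence $\sum_m\|\Lambda_m\partial u\|^2\le\|u\|^2$.

Fix an integer $L>4\nu(I)^2/b^2$. Some $m\in\{0,\dots,L-1\}$ then has $\|\Lambda_m\partial u\|\le\|v\|/2$. For that $m$,
$$\|v\|/2\le\|\Lambda_m(v-\partial u)\|\le\sqrt L\,\|v-\partial u\|.$$
Together with (5), this proves the lemma with $c=b/(16\sqrt L)$. ∎

**Proposition 4.** *Assume (3). If $F\in\mathrm{Hol}_R(\mathcal E,\mathcal G)$ vanishes on the matrix zeros of $\Theta$ in the ball of radius $R$, then $F=\Theta G$ with $\|G\|_\infty<\infty$.*

*Proof.* It suffices to show that $M_F^*y^1=0$ for every unit vector $y^1\in K$. Indeed, the range of $M_F$ then lies in the closed range of $M_\Theta$. The operator $M_\Theta^{-1}M_F$ is bounded and commutes with right multiplications, so it equals some $M_G$.

*Step 1: approximate zeros.* Extend $y^1$ to an orthonormal basis $(y^i)$ of $K$. Choose $N$ so that the projection $P$ onto the span of $y^1,\dots,y^N$ satisfies $\nu(P_K-P)\le c$. Put $Vf=(\langle f,y^i\rangle)_{i\le N}$, so that $\|Va\|=\|Pa\|$.

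Let $Q_\ell$ project onto the series supported on words of length at most $\ell$ in the letters $j\le\min(\ell,n)$. For large $\ell$ we have $\nu(V-VQ_\ell)\le c$. Then (4) and Lemma 3 give, for all $\|X\|\le1$ and all $v$,
$$\|\Theta(X)v\|+\|VQ_\ell a\|\ge2c\|v\|.\tag{6}$$

Now take the finite-dimensional space $\mathcal H=(Q_\ell H^2(\mathbb C))^N$. Let $X$ be the direct sum of $N$ copies of the compression of $S$, and let $y=(Q_\ell y^i)_{i\le N}\in\mathcal H\otimes\mathcal G$. The range of $Q_\ell$ is invariant under each $S_j^*$. Hence
$$\Theta(X)^*y=(M_\Theta^*Q_\ell y^i)_i,\qquad F(X)^*y=(M_F^*Q_\ell y^i)_i.\tag{7}$$
In particular $\epsilon_\ell:=\|\Theta(X)^*y\|\to0$.

*Step 2: the derivative.* Let $\xi_i\in\mathcal H$ be the constant $1$ in the $i$th copy. For a square-summable family $w=(w_{ij})_{i\le N,\,j\le n}$ in $\mathcal H$, define a tuple $\delta(w)$ by
$$\delta_j(w)^*h=\sum_i\langle h,\xi_i\rangle w_{ij}.$$
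Then $\|\delta(w)\|\le\|w\|$. Fix $0<\tau<R-1$ and, for $\eta\in\mathcal H\otimes\mathcal G$, put
$$\Psi(w,\eta)=\Theta(X+\delta(w))^*(y+\eta).$$
Since $\delta_j(w)^*$ is linear in $w$, the map $\Psi$ is holomorphic on the ball $\|(w,\eta)\|<\tau$. It is bounded there by $M=(\sqrt N+\tau)\|\Theta_{1+\tau}\|_\infty$, which does not depend on $\ell$.

Differentiate term by term, and use $(\delta_j(w)^*X_\alpha^*\otimes I)y=\sum_iw_{ij}\otimes(Q_\ell y^i)_\alpha$. This gives
$$\begin{aligned}\langle v,\Psi'(0)(w,\eta)\rangle&=\langle\Theta(X)v,\eta\rangle+\sum_{\alpha,j,\beta}\langle(X_\alpha\delta_j(w)X_\beta\otimes\Theta_{\alpha j\beta})v,y\rangle\\&=\langle\Theta(X)v,\eta\rangle+\sum_{i,j}\langle a^j,w_{ij}\otimes Q_\ell y^i\rangle .\end{aligned}$$
Thus $\Psi'(0)^*v=(VQ_\ell a,\Theta(X)v)$, which has norm at least $c\|v\|$ by (6). So $\Psi'(0)$ has a right inverse $A$ with $\|A\|\le1/c$.

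*Step 3: exact zeros.* Put $\Phi(z)=z-\Psi(Az)$ for small $z\in\mathcal H\otimes\mathbb C^q$. Then $\|\Phi(0)\|=\epsilon_\ell$ and $\Phi'(0)=0$. By the Cauchy estimates, $\|\Phi'\|\le1/2$ on a ball whose radius depends only on $c,\tau,M$.

For large $\ell$, therefore, $\Phi$ is a strict contraction of the closed ball of radius $2\epsilon_\ell$ into itself. Its fixed point gives $(w,\eta)$ with
$$\Psi(w,\eta)=0,\qquad\|(w,\eta)\|\le2\epsilon_\ell/c .$$
So $(X+\delta(w),y+\eta)$ is a matrix zero of $\Theta$. By hypothesis, $F(X+\delta(w))^*(y+\eta)=0$.

The map $(w,\eta)\mapsto F(X+\delta(w))^*(y+\eta)$ is also holomorphic and bounded on the $\tau$-ball, uniformly in $\ell$. Hence $\|F(X)^*y\|=O(\epsilon_\ell)$. Letting $\ell\to\infty$ in (7) gives $M_F^*y^1=0$. ∎

## 5. Proof of Theorem B

Necessity is clear. Suppose that $F$ vanishes on the matrix zeros of $\Theta$, and let $q=\dim\mathcal Y$.

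**Local solutions.** We show by induction on $q$ that $\Theta G=F$ has a solution in $\mathrm{Hol}_r$ for each $r<\rho$. If $q=0$, then $F$ vanishes at all matrix points. Evaluating at small multiples of the compressions of $S$ gives $F=0$.

Let $q\ge1$ and $r<s<\rho$. Factor $\Theta_s=BO$, where $B$ has $k\le q$ columns.

* Suppose $k<q$. Each matrix zero of $B$ in the unit ball is a zero of $\Theta_s$, so $F_s$ vanishes there. By induction, $F_s=BG'$ with $G'\in\mathrm{Hol}_{r/s}$. Lemma 1 gives $H\in\mathrm{Hol}_{r/s}$ with $OH=I$. Then $F_s=\Theta_sHG'$.
* Suppose $k=q$. Lemma 2 gives $t\in(s,\rho)$ such that $M_{\Theta_t}$ is bounded below. Proposition 4 gives $F_t=\Theta_tG'$ with $G'$ bounded.

In either case, rescaling gives a solution in $\mathrm{Hol}_r$.

**Approximation of null solutions.** For $s<\rho$ write $\Theta=B^{(s)}O^{(s)}$ in $\mathrm{Hol}_s$, where $(B^{(s)})_s$ is inner with $k(s)$ columns and $(O^{(s)})_s$ is outer.

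For $r<s$, Lemma 1 shows that multiplication by $(O^{(s)})_r$ is onto. So multiplication by $(B^{(s)})_r$ has the same range as $M_{\Theta_r}$, and the inner factor of $(B^{(s)})_r$ has $k(r)$ columns. By Lemma 1, $k(r)\le k(s)\le q$. Hence $k$ is constant on some interval $[r_0,\rho)$.

For $s>r_0$, the outer factor of $(B^{(s)})_{r_0}$ is square, hence formally invertible. So multiplication by $(B^{(s)})_{r_0}$ is injective on Fock space. Consequently, if $r>r_0$ and $U\in\mathrm{Hol}_r(\mathcal E,\mathcal Y)$ satisfies $\Theta U=0$, then $O^{(s)}U=0$.

Given such a $U$ and $r<r'<\rho$, choose $s\in(r',\rho)$ and $H\in\mathrm{Hol}_{r'}$ with $O^{(s)}H=I$. Then $\Pi=I-HO^{(s)}\in\mathrm{Hol}_{r'}$ satisfies $\Theta\Pi=0$ and $\Pi U=U$. Multiply the Taylor partial sums of $U$ on the left by $\Pi$. This gives null solutions in $\mathrm{Hol}_{r'}$ that converge to $U$ uniformly on every ball of radius less than $r$.

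**A global solution.** We finish with a Mittag-Leffler argument. Take $r_0<r_1<r_2<\cdots$ tending to $\rho$, and a solution $G^{(1)}\in\mathrm{Hol}_{r_2}$.

Given a solution $G^{(i)}\in\mathrm{Hol}_{r_{i+1}}$, pick any solution $G'\in\mathrm{Hol}_{r_{i+2}}$. Approximate $G^{(i)}-G'$ within $2^{-i}$ on the ball of radius $r_i$ by a null solution $U'\in\mathrm{Hol}_{r_{i+2}}$. Put $G^{(i+1)}=G'+U'$.

The sequence converges uniformly on each ball of radius less than $\rho$. Its limit is $G\in\mathrm{Hol}_\rho$ with $\Theta G=F$. ∎

## 6. Proofs of Theorem A and Corollary C

For $r<1$ let $\Theta_r=B^{[r]}O^{[r]}$ be the inner–outer factorization. Both factors are contractive. The series vanishing at $0$ are those of the form $\sum x^jZ_j$, so $O^{[r]}$ maps them densely into the series vanishing at $0$. Therefore
$$\sigma_r(e)=\|O^{[r]}(0)e\|.\tag{8}$$
Also, $\sigma_r(e)$ is the infimum of $\|(\Theta x)_r\|_2$ over polynomials $x$ with $x(0)=e$. So it is nondecreasing in $r$ and at most $\|e\|$.

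**(a)⇒(b).** Put $C^{[r]}=O^{[r]}(0)^*O^{[r]}$, a contractive function with coefficients in $B(\mathcal Y)$. By (a) and (8), the positive contractions $C^{[r]}(0)$ tend strongly to $I$. Since $\|C^{[r]}e\|_2\le\|e\|$, it follows that $C^{[r]}e\to e$ in $H^2(\mathcal Y)$. Hence $M_{C^{[r]}}\to I$ strongly.

Let $g\in\mathrm{Hol}_1(\mathbb C,\mathcal Y)$, and let $P_m$ denote truncation to degree at most $m$. Then
$$\|P_mC^{[r]}P_mg_r\|_2=\|P_mC^{[r]}g_r\|_2\le\|O^{[r]}g_r\|_2=\|(\Theta g)_r\|_2\le\|\Theta g\|_2 .$$
Let $r\to1$ and then $m\to\infty$. Since $\Theta$ is contractive, we obtain
$$\|g\|_2=\|\Theta g\|_2\quad\text{for all }g\in\mathrm{Hol}_1(\mathbb C,\mathcal Y),\tag{9}$$
where the value $\infty$ is allowed. So $\Theta$ is inner. Taking $g=Gx$ with $x$ a polynomial gives (b).

From now on assume $\dim\mathcal Y<\infty$.

**(a)⇒(c).** We have just seen that $\Theta$ is inner. Theorem B gives $F=\Theta G$, and (b) gives $\|G\|_\infty\le1$. The inequality follows.

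**(b)⇒(a) and (c)⇒(a).** Choose a sequence $r\to1$ along which $B^{[r]}$ has a fixed number of columns, and along which $B^{[r]}\to B$ and $O^{[r]}\to O$ weakly, coefficient by coefficient. The coefficients of $O^{[r]}$ are finite matrices. Hence
$$\Theta=BO,\qquad\|B\|_\infty\le1,\qquad\|O\|_\infty\le1,\qquad\|O(0)e\|=\lim_{r\to1}\sigma_r(e).$$

Let $(X,y)$ be a matrix zero of $\Theta$. For $r>\|X\|$, Lemma 1 shows that $O^{[r]}(X/r)$ is onto, so $B^{[r]}(X/r)^*y=0$. By (1), $B^{[r]}(X/r)\to B(X)$ weakly. Thus $B$ vanishes on the matrix zeros of $\Theta$.

If (b) holds, Theorem B gives $B=\Theta G$, and (b) gives $\|G\|_\infty\le1$. Since $\Theta(GO-I)=0$, (b) also gives $GO=I$.

If (c) holds, apply it to $F=B$ at $X=tS$ and let $t\to1$. The adjoints converge strongly, so $M_BM_B^*\le M_\Theta M_\Theta^*$. As $M_\Theta$ is an isometry, we again get $B=\Theta G$ with $\|G\|_\infty\le1$, and $GO=I$.

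In both cases $\|e\|=\|G(0)O(0)e\|\le\|O(0)e\|$. This proves (a). ∎

**Proof of Corollary C.**

1. Apply Theorem B with $F=I$. The right inverse obtained is the formal inverse.

2. By Theorem B, the elements of $H^2$ vanishing on the matrix zeros of $\theta$ form the set $H^2\cap\theta\,\mathrm{Hol}_1$. They therefore vanish on all operator zeros too. So $\theta$ is Blaschke exactly when $H^2\cap\theta\,\mathrm{Hol}_1=\theta H^2$. Scalar formal series have no zero divisors, so this equality is equivalent to (9). Finally, (a)⇒(9)⇒(b)⇒(a).

3. Suppose not. Then there is a sequence $f^{(i)}$ of such functions with $\|f^{(i)}(rS)^{-1}\|\to\infty$; the inverses exist by part 1. Since $n<\infty$, (1) gives a subsequence converging to some $f$ uniformly on every ball of radius less than $1$, and $|f(0)|\ge\delta$. Hurwitz's theorem, applied to $\det f^{(i)}$ at each matrix size, shows that $f$ is invertible at all matrix points. By part 1, $f(rS)$ is invertible. This contradicts the continuity of inversion. ∎

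## 7. Examples

### 7.1. Finitely many columns are needed

Let $U$ be the bilateral shift and put
$$\Theta=(Z_1-U/2)(I-Z_1U^*/2)^{-1}.$$
This function is inner and belongs to $\mathrm{Hol}_2$, so it has the radial infimum property. Since $U^*$ has no eigenvalues, triangularizing $X_1$ shows that $\Theta(X)^*$ is injective at every matrix point. Thus $F=I$ vanishes on all matrix zeros of $\Theta$.

However, $\Theta(0)\Theta(0)^*=I/4$, so (c) fails. Since (b) holds, $I$ is not of the form $\Theta G$ with $G\in\mathrm{Hol}_1$. So Theorem B also fails for this $\Theta$.

### 7.2. Proof of Theorem D(1)

**Construction.** Fix $0<\lambda<1/4$ with $3\lambda\le\varepsilon^2$, and put $\eta_l=\lambda^{l^2}$. Partition the circle into arcs $I_j$, $j\ge1$, of normalized length $2^{-j}$. For $k,l\ge1$ choose $a_k,p_l\in H^\infty(\mathbb D)$ with
$$|a_k|^2=(1-\eta_j)\delta_{jk}+\eta_j2^{-k}\ \text{ on }I_j,\qquad|p_l|^2=(1-\eta_l)2^{l+1}\mathbf 1_{I_{l+1}}+\eta_l .$$
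These moduli are log-integrable because $\sum j^22^{-j}<\infty$. We take $a_k$ to be an outer function times $\varphi(z)=\exp\frac{z+1}{z-1}$.

Then $\sum_k|a_k|^2=1$ almost everywhere and $\|p_l\|_2=1$. The numbers $\pi(l,k)=\|a_kp_l\|_2^2$ satisfy
$$\sum_k\pi(l,k)=1,\qquad1-\pi(l,l+1)\le\eta_{l+1}+\eta_l\le2\eta_l .\tag{10}$$

Put $V_k=Z_2Z_1^kZ_2$. None of the words $Z_1^iV_k$ is a prefix of another. So for $h,h'\in H^\infty(\mathbb D)$ and $f,f'\in H^2$,
$$\langle h(Z_1)V_kf,\ h'(Z_1)V_lf'\rangle=\delta_{kl}\langle h,h'\rangle\langle f,f'\rangle .\tag{11}$$
This way of producing inner functions goes back to [1]. By (11), the functions $U_k=p_k(Z_1)V_k$ are inner with orthogonal ranges. Since $S_1$ is a multiple of the unilateral shift, $\sum_k\|a_k(Z_1)f\|_2^2=\|f\|_2^2$. Hence
$$\theta=\sum_kU_k\,a_k(Z_1)$$
is inner. Its Möbius transforms are inner by [10, Theorem 1.3].

**No Möbius transform is Blaschke.** By Corollary C(2) and Theorem A, it suffices to find, for each $|w|<1$, an unbounded $g\in\mathrm{Hol}_1$ with $(\theta-w)g$ bounded. For $w=0$, take $g=1/\varphi(Z_1)$.

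For $w\ne0$, define $x_1=U_1$ and $x_{m+1}=U_{m+1}a_{m+1}(Z_1)x_m$. Since $x_mf\in U_mH^2$, (11) gives
$$\|a_k(Z_1)x_mf\|_2^2=\pi(m,k)\|x_mf\|_2^2 .$$
With (10), it follows that
$$\|x_m\|_\infty\le1,\qquad\|x_m\|_2^2\ge\prod_l(1-2\eta_l)>0,\qquad\|\theta x_m-x_{m+1}\|_\infty^2\le2\eta_m .$$
The $x_m$ are mutually orthogonal, and every word occurring in $x_m$ has length at least $m^2/2$. So $g=\sum_{m\ge1}w^{-m}x_m$ satisfies $g_r\in H^2$ for all $r<1$, while $g\notin H^2$. On the other hand,
$$(\theta-w)g=-x_1+\sum_{m\ge1}w^{-m}(\theta x_m-x_{m+1})$$
is bounded, because $\sum|w|^{-m}\lambda^{m^2/2}<\infty$.

**The spectral radius.** Expand $\theta^m$ as the sum of the products $U_{k_m}a_{k_m}(Z_1)\cdots U_{k_1}a_{k_1}(Z_1)$. These have disjoint supports, consisting of words of length at least $\sum k_i$. By (11),
$$\|(\theta^m)_r\|_2^2\le\sum_{k_1,\dots,k_m}\|a_{k_1}\|_2^2\prod_{i=1}^{m-1}\pi(k_i,k_{i+1})\,r^{2k_{i+1}} .$$
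Given $r<1$, choose $L\ge1$ with $r^{2L}\le\lambda$, and put $\psi(k)=\lambda^{\min(k,L)}$. Then $\eta_l\le\psi(l)\le\lambda$, and (10) gives
$$\sum_k\pi(l,k)r^{2k}\psi(k)\le r^{2l+2}\psi(l+1)+2\lambda\eta_l\le3\lambda\psi(l).$$
Insert $1\le\lambda^{-L}\psi(k_m)$ in the previous sum, and sum successively over $k_m,\dots,k_1$. This yields
$$\|(\theta^m)_r\|_2^2\le\lambda^{-L}(3\lambda)^{m-1}.$$
For $\|X\|<r$, (1) gives $\|\theta(X)^m\|\le(1-\|X\|^2/r^2)^{-1/2}\|(\theta^m)_r\|_2$. So the spectral radius of $\theta(X)$ is at most $\sqrt{3\lambda}\le\varepsilon$. ∎

### 7.3. Proof of Theorem D(2)

Let $h(z)=i\sum_{k\ge2}z^k/(k\log k)$. The series $\sum\sin(kt)/(k\log k)$ converges uniformly, so $\operatorname{Re}h$ is continuous on $\overline{\mathbb D}$. On the other hand, $\operatorname{Im}h(r)\to\infty$ as $r\to1$.

Put $a=e^{h-c}$ with $c>\max\operatorname{Re}h$. Let $b$ be outer with $|b|^2=1-|a|^2$ on the circle. Both $\log|a|$ and $\log|b|$ are Poisson integrals of continuous functions. Hence $|a(z)|^2+|b(z)|^2\to1$ uniformly as $|z|\to1$.

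The function $\theta=Z_1a(Z_1)+Z_2b(Z_1)$ is inner, and
$$\theta(rS)^*\theta(rS)\ge r^2\min_{|z|=r}\big(|a(z)|^2+|b(z)|^2\big)\,I .$$
So $\theta$ has the radial infimum property. But $\theta(r,0,\dots)=r\,a(r)$ has no limit as $r\to1$. Therefore $\theta$ is not in the noncommutative disc algebra. ∎

## References

1. A. Arias, G. Popescu, *Factorization and reflexivity on Fock spaces*, Integral Equations Operator Theory 23 (1995); arXiv:math/9404209.
2. M. L. Augat, R. T. W. Martin, E. Shamovich, *Rings of non-commutative functions and their fields of fractions*, arXiv:2509.21270.
3. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
4. J. W. Helton, S. McCullough, *A Positivstellensatz for non-commutative polynomials*, Trans. Amer. Math. Soc. 356 (2004).
5. M. T. Jury, R. T. W. Martin, E. Shamovich, *Blaschke–singular–outer factorization of free non-commutative functions*, Adv. Math. 384 (2021); arXiv:2001.04496.
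6. M. T. Jury, R. T. W. Martin, E. Shamovich, *Non-commutative rational functions in the full Fock space*, Trans. Amer. Math. Soc. 374 (2021); arXiv:2010.06585.
7. P. Kumar, J. Sampat, *Jordan jet theory: a spectral language for analytic zero-sets and factorization*, arXiv:2612.07345.
8. G. Popescu, *Multi-analytic operators and some factorization theorems*, Indiana Univ. Math. J. 38 (1989); *Multi-analytic operators on Fock spaces*, Math. Ann. 303 (1995), 31–46.
9. G. Popescu, *Free holomorphic functions on the unit ball of $B(\mathcal H)^n$*, J. Funct. Anal. 241 (2006), 268–333.
10. G. Popescu, *Free holomorphic functions on the unit ball of $B(\mathcal H)^n$. II*, arXiv:0906.4334.
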